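# Copolymers with pinning at weak coupling: universality and the sharp threshold for averaging

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pétrélis proved that a copolymer with random pinning converges, as the coupling $a$ tends to $0$, to a Brownian model with deterministic pinning. His pinning disorder has size $O(a)$. We show that it may have size of order $(\log 1/a)^{-1/2}$, and we find the exact threshold. Beyond it, the slope of the critical curve is $2/3$. We deduce this from a limit theorem for the free energy and the critical surface, valid for every return exponent $\alpha\in(0,1)$ and arbitrary i.i.d. pinning disorder. We also determine the critical point shift of the marginal pinning model up to constants.

## 1. Introduction

### 1.1 Known results

Let $S$ be simple random walk. Put $\Delta_i=1$ if the bond $(S_{i-1},S_i)$ lies below $0$, and $\Delta_i=0$ otherwise. The charges $w_i$ are i.i.d., bounded and symmetric, with variance $1$. The potentials $V_i(x)$, for $i\ge1$ and $|x|\le J$, are independent of each other and of $w$. They have all exponential moments, and their laws do not depend on $i$. Put $V_i(x)=0$ for $|x|>J$. The excess free energy and the critical curve are
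$$\Psi(\lambda,h,V)=\lim_n\frac1n\log E\,e^{-2\lambda\sum_{i\le n}(w_i+h)\Delta_i+\sum_{i\le n}V_i(S_i)},\qquad h_c(\lambda,V)=\inf\{h\ge0:\Psi=0\}.$$
Let $\tilde\Psi(\beta,\lambda,h)$ be the Brownian analogue, in which the charges are white noise and the pinning term is $\beta$ times the local time at $0$. Put $K_c^\beta=\inf\{h\ge0:\tilde\Psi(\beta,1,h)=0\}$.

Extending Bolthausen and den Hollander [BdH], Pétrélis [P] treated the case where $V_i(x)$ is $a$ times a variable of fixed law, with $\sum_x\mathbb EV_1(x)=a\beta$. He proved, for $\lambda>0$ and $h\ge0$, that
$$a^{-2}\Psi(a\lambda,ah,V)\to\tilde\Psi(\beta,\lambda,h),\qquad h_c(a,V)/a\to K_c^\beta\qquad(a\downarrow0).\tag{1.1}$$

Later limit theorems treat the two interactions separately.

- Caravenna and Giacomin [CG] treat copolymers without pinning, for all $\alpha\in(0,1)$.
- Caravenna, Toninelli and Torri [CTT] treat pinning alone, for $\alpha\in(1/2,1)$. Return times with finite mean are treated in [BCPSZ].
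- For pinning of simple random walk with disorder strength $\gamma$, Berger and Lacoin [BL] prove that the critical point shift satisfies $\gamma^2\log b_c\to-\pi/2$.
- Wei and Yu [WY] prove convergence of finite-volume pinning partition functions in the critical window at $\alpha=1/2$.

For the combined model, den Hollander and Opoku [dHO] give variational formulas. To my knowledge, (1.1) remains the strongest weak coupling theorem for it.

### 1.2 The result for Pétrélis's model

Let the law of $V$ depend on $a$, and put
$$v_x=\log\mathbb Ee^{V_1(x)},\qquad\sigma_x^2=\operatorname{Var}(e^{V_1(x)-v_x}),\qquad\sigma^2=\sum_x\sigma_x^2 .$$
Throughout, $(\zeta_i)$ is i.i.d. with a fixed law, mean $0$, variance $1$ and all exponential moments.

**Theorem A.**

1. Suppose that $v_x/a\to\beta_x\in\mathbb R$ for each $x$, and that
$$a\,e^{\pi/(2\sigma^2)}\to\infty.\tag{1.2}$$
Then (1.1) holds with $\beta=\sum_x\beta_x$.
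2. Condition (1.2) is sharp. Take $J=0$ and $V_i(0)=a\beta+\gamma\zeta_i-\log\mathbb Ee^{\gamma\zeta_1}$, with $\gamma=\gamma(a)\to0$. If (1.2) fails, then the first limit in (1.1) fails for some $\beta,\lambda,h$. If $ae^{\pi/(2\sigma^2)}\to0$, then for all $\beta,\lambda,h$,
$$a^{-2}\Psi(a\lambda,ah,V)\to0,\qquad h_c(a,V)/a\to2/3 .$$
3. $K_c^\beta\to2/3$ as $\beta\to-\infty$, and $K_c^\beta<K_c^0$ for every $\beta<0$.

In [P] one has $\sigma=O(a)$. Part 3 answers a question raised there.

### 1.3 General renewals

Let $\tau$ be a recurrent renewal process. Its step law $K(n)$ is positive for all $n\ge1$ and regularly varying of index $-1-\alpha$, with $\alpha\in(0,1)$. Each excursion $(\tau_{j-1},\tau_j]$ is independently positive ($\Delta_n=0$) or negative ($\Delta_n=1$), with probability $1/2$ each. Write $P_s$ for the law with $\tau_0=s$, and set
$$u(n)=P_0(n\in\tau),\qquad R_n=\sum_{j=1}^nu(j)^2,\qquad\kappa_n=\Gamma(1-\alpha)P_0(\tau_1>n).$$

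The disorder consists of two independent i.i.d. sequences:

- $\omega_n$ has a fixed law with mean $0$, variance $1$, and finite exponential moments near $0$;
- $\xi_n>0$ satisfies $\mathbb E\xi_n=1$ and $\mathbb E|\log\xi_n|<\infty$.

We consider sequences of models with an integer scale $N\to\infty$. **The law of $\xi$ may vary arbitrarily along the sequence.** For $p=(\lambda,g,b)\in\mathbb R\times[0,\infty)\times\mathbb R$, put $\kappa=\kappa_N$, $X_n=-2\lambda\omega_n/\sqrt N-g/N$, and
$$Z_{s,t}=E_s\Big[e^{\sum_{s<n\le t}\Delta_nX_n}\prod_{n\in\tau\cap[s,t]}e^{b\kappa}\xi_n;\ t\in\tau\Big],\qquad F_N(p)=\lim_n\frac Nn\log Z_{0,n}.$$
It is standard [G] that this limit exists almost surely. It is deterministic, nonnegative, convex, nonincreasing in $g$ and nondecreasing in $b$. Define
$$g_N(\lambda,b)=\inf\{g\ge0:F_N(\lambda,g,b)=0\},\qquad b_N=\sup\{b:F_N(0,0,b)=0\},$$
and put $\theta_0=1/(1+\alpha)$ and $g_0(\lambda)=2\theta_0\lambda^2$.

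The key new estimate says that a model with small free energy is close to the delocalized phase.

**Theorem B.** Given $Q,\varepsilon>0$, there are $\delta>0$ and $N_0$, independent of the law of $\xi$, with the following property. If $N\ge N_0$, $|\lambda|\le Q$, $g\ge g_0(\lambda)$ and $b\le Q$, then
$$F_N(\lambda,g,b)\le\delta\quad\Longrightarrow\quad F_N(\lambda,g+\varepsilon,b-\varepsilon)=0.$$
When $\lambda=g=0$, the same hypothesis gives $F_N(0,0,b-\varepsilon)=0$.

Write $Z^0$ for $Z$ at $p=0$, and define a random measure on $\{0\le x\le y\}$ by
$$\Lambda_N=K(N)\sum_{0<s\le t}Z^0_{s,t}\,\delta_{(s/N,t/N)}.$$
Its mean converges vaguely to $\Lambda_0=c_\alpha(y-x)^{\alpha-1}dx\,dy$, where $c_\alpha=\alpha\sin(\pi\alpha)/\pi$. Hence $\Lambda_N$ always converges in law along subsequences.

**Theorem C.** Suppose that $\Lambda_N\Rightarrow\Lambda$. Then $F_N$ converges locally uniformly to the continuum free energy $F_\Lambda$ defined in (4.4), which depends only on $\alpha$ and the law of $\Lambda$. Moreover,
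$$g_N(\lambda,b)\to g_\Lambda(\lambda,b):=\min\{g\ge g_0(\lambda):F_\Lambda(\lambda,g,b)=0\}<\infty$$
locally uniformly, and $b_N\to b_\Lambda:=\sup\{b:F_\Lambda(0,0,b)=0\}\in[0,\infty]$.

Put $\sigma^2=\operatorname{Var}\xi_1$ and $M=\inf\{n:\sigma^2R_n\ge1\}$.

**Theorem D.**

1. Suppose that $\alpha<1/2$ and $\limsup\sigma^2R_\infty<1$, or that $\alpha\ge1/2$ and $N/M\to0$. Then $\Lambda_N\Rightarrow\Lambda_0$.

In parts 2–4, assume that $\alpha>1/2$ or $K(n)\sim cn^{-3/2}$, and that $\xi_n=e^{\gamma\zeta_n}/\mathbb Ee^{\gamma\zeta_1}$ with $\gamma\downarrow0$.

2. Suppose that $N/M\to r\in(0,\infty)$. If $\alpha>1/2$, then $\Lambda_N$ converges to a limit depending only on $(\alpha,r)$. It also converges if $K$ is the return law of an irreducible aperiodic walk on $\mathbb Z$ with mean $0$, variance $1$ and a finite moment of order greater than $2$.
3. If $N/M\to\infty$, then $\Lambda_N\Rightarrow0$. Consequently $F_N\to0$ and $g_N\to g_0$.
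4. The unscaled pinning critical point $b_c=\kappa_Nb_N$, which does not depend on $N$, satisfies $b_c\asymp\kappa_M$. For the renewals in part 2, $b_c/\kappa_M$ converges. Finally, $F_N\to F_{\Lambda_0}$ if and only if $N/M\to0$.

For simple random walk, part 4 sharpens the logarithmic asymptotics of [BL] to
$$b_c\asymp e^{-\pi/(2\sigma^2)}.$$
Related sharp results for two-dimensional directed polymers are in [BCT, BN].

Part 2 is an application of [CSZ1] and [WY]. What is new is that, through Theorem C, it gives limits of the free energy and critical surface in which both disorders survive. I do not prove uniqueness of the limit in this window for simple random walk itself.

The proofs use rare stretches [BG], fractional moments with coarse graining [DGLT, T], and Hölder's inequality with a small change of parameters [BdH]. Rare stretches control moments of order below $\theta_0$, whereas coarse graining needs an order above $\theta_0$. The main idea is to bridge this gap by interpolating with a strongly delocalized annealed model.

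## 2. Finite-volume estimates

We use standard facts on regular variation [BGT]. For $\eta>0$ and $m\le n$,
$$C_\eta^{-1}(m/n)^{1+\alpha+\eta}\le K(n)/K(m)\le C_\eta(m/n)^{1+\alpha-\eta}.\tag{2.1}$$
Also
$$\kappa_n\asymp nK(n),\qquad 1-E_0e^{-z\tau_1/n}\sim z^\alpha\kappa_n,\qquad \sum_{j\le n}jK(j)\le Cn\kappa_n,\qquad\sum_{j\le n}\sqrt{K(j)}\le Cn\sqrt{K(n)}.$$
Doney's theorem [D] gives $u(n)\sim c_\alpha/(n^2K(n))$.

In Sections 2 and 3 we assume $|\lambda|\le Q$, $g\ge0$, $b\le Q$, and that $N$ is large. Constants, and the lower bound on $N$, may depend on $K$, the law of $\omega$, $Q$ and fixed auxiliary parameters. They do not depend on $p$, the law of $\xi$, or the integer $T$.

Write $X(s,t]=\sum_{s<n\le t}X_n$ and $\|\cdot\|_\theta=(\mathbb E|\cdot|^\theta)^{1/\theta}$. Put
$$Y_n=\sum_{0<s\le t\le n}Z_{s,t},\qquad W_n=K(n)Y_n,\qquad f_\theta=\limsup_n\frac Nn\log\|Y_n\|_\theta .$$
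We have $Z_{1,n}\le Y_n$ and $Z_{0,n+1}\ge cK(n)^2e^{2b\kappa}\xi_0\xi_{n+1}Y_n$. Hence $(N/n)\log Y_n\to F_N$ almost surely.

For fixed $z>0$ and large $N$,
$$\mathbb Ee^{X_1}\le e^{(3\lambda^2-g)/N},\qquad P_0(\tau_k\le TN)\le e^{zT-k\kappa z^\alpha/2}.\tag{2.2}$$
Since $\mathbb EW_{TN}\le C\kappa e^{3Q^2T}\sum_{k\ge0}e^{b\kappa(k+1)}P_0(\tau_k\le TN)$, it follows that
$$\mathbb EW_{TN}\le Ce^{CT},\qquad\text{and}\qquad \mathbb EW_{TN}\le Ce^{CT}/|b|\ \text{ if }b<0.\tag{2.3}$$

**Lemma 1 (gluing).** For $\eta>0$ there is $c>0$ such that the following hold for all $\ell\ge1$, $\theta\in(0,1)$ and $x>0$, with $q=\mathbb P(W_\ell>x)$:

(a) $c\|W_\ell\|_\theta\le e^{\ell f_\theta/N}$;

(b) $(\ell/N)F_N\ge\mathbb E[\log(cW_\ell);W_\ell>x]+(1+\alpha+\eta)q\log q\ge q\log(cxq^{1+\alpha+\eta})$.

*Proof.* Let $W^{(i)}$ be the copy of $W_\ell$ in the block $((i-1)\ell,i\ell]$. These copies are i.i.d. Given $0=i_0<i_1<\dots<i_k\le n$, keep only the paths that visit exactly the blocks $i_1,\dots,i_k$ and pass between them by positive excursions. The excursion leading to block $i_j$ has length at most $2(i_j-i_{j-1})\ell$. By (2.1),
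$$Y_{n\ell}\ge K(\ell)^{-1}\prod_{j=1}^kc\,(i_j-i_{j-1})^{-1-\alpha-\eta}\,W^{(i_j)}.$$
Choosing all blocks gives (a). For (b), choose the blocks with $W^{(i)}>x$. Then use $\sum_j\log(i_j-i_{j-1})\le k\log(n/k)$ and the law of large numbers. ∎

**Lemma 2 (cutting).** Let $T\ge2$ and $W=W_{(T+2)N}$.

(a) $TF_N\le\mathbb E\log(1+W)+C\sqrt T$.

(b) If $\theta<\theta'<1$ and $\mathbb Ee^{\theta X_1}\le1$, then $Tf_\theta\le\log(1+\|W\|_{\theta'})+C\log T$.

*Proof.* For an interval $I=(i,j]$, put
$$A_I=\sum_{i<s\le t\le j}\sqrt{K(s-i)}\;Z_{s,t}\,\sqrt{K(j+1-t)}.$$
Let $\hat A_I$ be the same sum with the extra factor $(1+e^{X(i,s]})(1+e^{X(t,j]})$.

Split $(0,nm]$ into blocks $I$ of length $m$. Decompose each path at its first and last renewal in each visited block. For the connecting excursions, use $K(d)\le C\sqrt{K(d')K(d'')}$ when $d\ge\max(d',d'')$, and use $1+xy\le(1+x)(1+y)$. Summing over the set of visited blocks gives
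$$Y_{nm}\le CK(m)^{-1}\prod_I\big(1+e^{X(I)}+C\hat A_I\big).\tag{2.4}$$
The factors are i.i.d.

The average of $A_{(i,j]}$ over $0\le i<N$ and $(T+1)N<j\le(T+2)N$ is at most
$$N^{-2}\Big(\sum_{d\le(T+2)N}\sqrt{K(d)}\Big)^2Y_{(T+2)N}\le CT^2W.$$
Let $\Phi$ be increasing and concave. By stationarity and Jensen's inequality, there is $m\in[TN,(T+2)N]$ such that
$$\mathbb E\Phi(A_{(0,m]})\le\mathbb E\Phi(CT^2W).\tag{2.5}$$
Write $A$ and $\hat A$ for the quantities on $(0,m]$.

(a) Take $\Phi(x)=\log(1+x)$ and put $D=\max_{0\le s\le t\le m}X(s,t]$. The first factor in (2.4) is at most $Ce^{2D}(1+A)$. Since $g\ge0$, Doob's inequality gives $\mathbb ED\le C\sqrt T$. Now apply (2.5) and the law of large numbers.

(b) Take $\Phi(x)=x^{\theta'}$. Split $(0,m]$ into at most $T+2$ windows of length at most $N$. Let $D_i\ge0$ be the largest increment of $X$ within window $i$. By Doob's inequality, every fixed moment of $e^{D_i}$ is bounded for large $N$.

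Let $A_{ij}$ be the part of $A$ with $s$ in window $i$ and $t$ in window $j$. The corresponding part of $\hat A$ is at most
$$(1+e^{X(\text{before window }i)})\cdot e^{D_i+D_j}A_{ij}\cdot(1+e^{X(\text{after window }j)}).$$
These three factors are independent, and the outer ones have $\theta$-th moment at most $2$. Hölder's inequality and $A_{ij}\le A$ give $\mathbb E\hat A^\theta\le CT^2\|A\|_{\theta'}^\theta$. Take $\theta$-th moments in (2.4) and use (2.5). ∎

Lemma 1(b) with $x=1$ gives $TF_N\ge\mathbb E\log(1+W_{TN})-C$. Together with Lemma 2(a) and (2.3), this yields
$$\Big|F_N-\frac1T\,\mathbb E\log(1+W_{TN})\Big|\le\frac C{\sqrt T}\qquad(T\ge4).\tag{2.6}$$

We also recover the bound of [BG]:
$$\text{if }g<g_0(\lambda),\text{ then }F_N(\lambda,g,b)>0\text{ for large }N.\tag{2.7}$$
Indeed, if $F_N=0$, Lemma 1(b) gives $\sup_\ell\|W_\ell\|_\theta<\infty$ for every $\theta<\theta_0$. The contribution of a single negative excursion then forces $\mathbb Ee^{\theta X_1}\le1$. This fails for large $N$ when $g<2\theta\lambda^2$.

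## 3. Proof of Theorem B

By monotonicity we may assume $\varepsilon<1$. Put $p'=(\lambda,g+\varepsilon,b-\varepsilon)$, or $p'=(0,0,b-\varepsilon)$ when $\lambda=g=0$.

**Lemma 3.** There are $\theta<\theta_0$ and $\delta_1>0$ such that $f_\theta(p)\le\delta_1$ implies $F_N(p')=0$.

*Proof.* Put $Q'=3Q^2+Q+2$, $\rho=\varepsilon/Q'$ and $p_*=(\lambda,g+Q',b-Q')$. When $\lambda=g=0$, take $p_*=(0,0,b-Q')$ instead. In both cases $p'=(1-\rho)p+\rho p_*$. Choose $\theta<\theta_0$ so close to $\theta_0$ that
$$\frac1{\theta_1}:=\frac{1-\rho}\theta+\rho<1+\alpha .$$
Thus $\theta_0<\theta_1<1$. Put $z=2/\rho$. We will choose a large $T\ge z$, and set $\ell=TN$ and $\delta_1=1/T$.

Call an excursion *long* if it is positive and longer than $\ell$. When $\lambda=g=0$, call every excursion longer than $\ell$ long. A *cluster* is a path with no long excursion. Let $\mathcal C_k$ be $K(\ell)$ times the total weight of clusters that start in $(0,\ell]$ and end in $((k-1)\ell,k\ell]$.

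*Estimate at $p$.* By (2.1), $\mathcal C_k\le Ck^2W_{k\ell}$. Lemma 1(a) gives
$$\|\mathcal C_k(p)\|_\theta\le Ck^2e^k.\tag{3.1}$$

*Estimate at $p_*$.* Here $\mathbb Ee^{X_1}\le e^{-1/N}$, unless $\lambda=g=0$. Each renewal has mean weight at most $e^{-\kappa}$. Give an excursion of length $n$ the extra weight $e^{zn/\ell}$. Since $z/\ell\le1/N$, the total mean weight of one allowed excursion is at most
$$e^{-\kappa}\Big(1+\sum_{n\le\ell}K(n)(e^{zn/\ell}-1)\Big)\le e^{-\kappa}(1+C\kappa_\ell)\le e^{-\kappa/2}.$$
The last step holds for large $T$, because $\kappa_\ell/\kappa\le CT^{-\alpha/2}$. Summing over the number of excursions gives at most $C/\kappa$. A cluster counted in $\mathcal C_k$ has length at least $(k-2)\ell$, so
$$\mathbb E\,\mathcal C_k(p_*)\le C\ell K(\ell)\kappa^{-1}e^{-zk}\le CT^{-\alpha/2}e^{-zk}.\tag{3.2}$$

*Interpolation.* The Hamiltonian is linear in $p$. Hölder's inequality over paths therefore gives $\mathcal C_k(p')\le\mathcal C_k(p)^{1-\rho}\mathcal C_k(p_*)^\rho$. Hölder's inequality over the disorder, with (3.1) and (3.2), gives
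$$\|\mathcal C_k(p')\|_{\theta_1}\le\|\mathcal C_k(p)\|_\theta^{1-\rho}\,\|\mathcal C_k(p_*)\|_1^\rho\le CT^{-\alpha\rho/2}k^2e^{-k}.\tag{3.3}$$

*Summation.* Cut a path at its long excursions, which carry no disorder. Different clusters occupy disjoint ranges of blocks of length $\ell$, so their weights are independent. A long excursion between blocks whose indices differ by $d\ge1$ has length at least $d\ell/2$. Its weight is thus at most $CK(\ell)d^{-1-\alpha+\eta}$.

Choose $\eta$ with $\theta_1(1+\alpha-\eta)>1$. By subadditivity of $x\mapsto x^{\theta_1}$,
$$\mathbb E\,Y_{n\ell}(p')^{\theta_1}\le K(\ell)^{-\theta_1}\,n\sum_{j\ge1}\Big(\sum_k\mathbb E\,\mathcal C_k(p')^{\theta_1}\Big)^j\Big(C\sum_{d\ge1}d^{-\theta_1(1+\alpha-\eta)}\Big)^{j-1}.$$
By (3.3), the series converges for large $T$. The left side then grows at most linearly in $n$, so $F_N(p')=0$. ∎

To prove Theorem B, take $\theta$ and $\delta_1$ from Lemma 3, and fix $\theta<\theta'<\theta''<\theta_0$. Since $g\ge2\theta_0\lambda^2$, we have $\mathbb Ee^{\theta X_1}\le1$ for large $N$.

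Suppose that $F_N(p)\le\delta$. Let $W=W_{(T+2)N}$, for a new $T$. Apply Lemma 1(b) with $1+\alpha+\eta=1/\theta''$. It shows that either $q\le(e/(cx))^{\theta''}$ or $q\le(T+2)\delta$. Combining this with Markov's inequality and (2.3),
$$\mathbb P(W>x)\le Cx^{-\theta''}+\min\{(T+2)\delta,\ Ce^{CT}/x\}.$$
Integrating gives $\|W\|_{\theta'}\le C_1$ whenever $\delta\le\delta(T)$, with $C_1$ independent of $T$.

Choose $T$ such that $\log(1+C_1)+C\log T\le T\delta_1$, and then take $\delta=\delta(T)$. Lemma 2(b) gives $f_\theta(p)\le\delta_1$, and Lemma 3 finishes the proof. ∎

## 4. Proof of Theorem C

### 4.1 A comparison estimate

Fix $T$; constants may now depend on it. Define a finite measure on finite paths $(\tau_0,\dots,\tau_k)$, with their signs, by
$$\mu=K(TN)\sum_{s=1}^{TN}\sum_{k\ge0}P_s(\,\cdot\,;\tau_k\le TN).$$
Then $W_{TN}=\int e^H\,\Xi\,d\mu$, where
$$\Xi=\prod_{j=0}^k\xi_{\tau_j},\qquad H=\sum_{\tau_0<n\le\tau_k}\Delta_nX_n+b\kappa(k+1).$$
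Suppose that $H'$ does not involve $\xi$, and that for all $s$ and $k$,
$$\mathbb EE_s[e^{2H}+e^{2H'};\tau_k\le TN]\le Ce^{-k\kappa},\qquad\mathbb EE_s[(H-H')^2;\tau_k\le TN]\le\varepsilon^2(1+k\kappa)^2.\tag{4.1}$$
Use $\mathbb E\Xi=1$, the inequality $|e^x-e^y|\le|x-y|(e^x+e^y)$, and Cauchy–Schwarz. This gives
$$\mathbb E\int|e^H-e^{H'}|\,\Xi\,d\mu\le C\varepsilon\kappa\sum_k(1+k\kappa)e^{-k\kappa/2}\le C\varepsilon.\tag{4.2}$$
The bound on $e^{2H}$ in (4.1) follows from (2.2).

### 4.2 The continuum partition function

Let the parameters converge to $p$ as $N\to\infty$. For $\delta\le1$, put
$$\chi(x)=\min\{1,(x/\delta-1)_+\},\qquad c_\delta=\frac\alpha{\Gamma(1-\alpha)}\int_0^\infty\chi(x)x^{-1-\alpha}dx\asymp\delta^{-\alpha}.$$
Write $\chi_j=\chi((\tau_j-\tau_{j-1})/N)$, so that $E\chi_j\sim c_\delta\kappa$. Define
$$H^\delta=\sum_{j=1}^k\chi_j\big(\Delta_{\tau_j}X(\tau_{j-1},\tau_j]+b/c_\delta\big).$$

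We check (4.1) for $H'=H^\delta$. Given the path, the charges contribute at most a constant to $\mathbb Ee^{2H^\delta}$. Moreover,
$$E_0[e^{-z\tau_1/N+2b\chi_1/c_\delta}]\le1-\kappa(z^\alpha-C+o(1)),$$
with $C$ independent of $\delta$. Taking $z$ large gives the first bound.

For the second bound, consider the two parts of $H-H^\delta$.

- Given the path, the charge part has second moment at most $C/N$ times the total length of the excursions shorter than $2\delta N$. For large $N$, the mean of this bound is at most $Ck\kappa\delta^{1-\alpha}$.
- The pinning part is $b(\kappa(k+1)-\sum_j\chi_j/c_\delta)$. Its mean is $o(1)(1+k\kappa)$, and its variance is at most $Ck\kappa/c_\delta$.

Hence (4.1) holds with $\varepsilon^2=C(\delta^{1-\alpha}+\delta^\alpha)+o(1)$.

Let $\mathcal X$ be a Brownian motion with variance $4\lambda^2$ and drift $-g$, independent of $\Lambda$. Put
$$\varphi(y,x)=\tfrac12e^{b\chi(x-y)/c_\delta}\big(1+e^{\chi(x-y)(\mathcal X(x)-\mathcal X(y))}\big)-1.$$
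This function is continuous and vanishes when $x-y\le\delta$. Define
$$\mathcal W_T^\delta=T^{-1-\alpha}\sum_{0\le k\le T/\delta}\ \int_{[0,T]^{2k+2}}\prod_{j=1}^k\frac{\varphi(y_{j-1},x_j)}{|x_j-y_{j-1}|^{1+\alpha}}\prod_{j=0}^k\Lambda(dx_j,dy_j).\tag{4.3}$$

After averaging over signs, $e^{H^\delta}$ becomes a product of factors $1+\varphi_N$, one for each excursion. Here $\varphi_N$ is defined like $\varphi$, using the partial sums of $X$. Expanding this product writes $\int e^{H^\delta}\Xi\,d\mu$ in the form (4.3), with $\Lambda_N$ and $\varphi_N$ in place of $\Lambda$ and $\varphi$, and with each power $x^{-1-\alpha}$ replaced by $K(Nx)/K(N)$.

These ratios converge uniformly on $[\delta,T]$. Since $\mathbb E\Lambda\le\Lambda_0$, the measure $\Lambda$ almost surely does not charge $\{y=T\}$. Donsker's theorem and the continuous mapping theorem give
$$\int e^{H^\delta}\Xi\,d\mu\Rightarrow\mathcal W_T^\delta,$$
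jointly for finitely many $\delta$.

By (4.2) and Fatou's lemma, $\mathcal W^\delta_T$ is Cauchy in $L^1$ as $\delta\to0$. Call its limit $\mathcal W_T(p)$. By (4.2) again, $W_{TN}\Rightarrow\mathcal W_T(p)$.

By (2.3), $\log(1+W_{TN})$ is uniformly integrable. Therefore (2.6) shows that
$$F_\Lambda(p):=\lim_{T\to\infty}\frac1T\,\mathbb E\log(1+\mathcal W_T(p))\tag{4.4}$$
exists and is the limit of the $F_N$. We allowed the parameters to vary with $N$, so the convergence is locally uniform. In particular, $F_\Lambda$ is continuous and convex.

### 4.3 Critical points

For $g\ge3\lambda^2$, the mean weight of one excursion is at most
$$\tfrac12e^{b\kappa}\big(1+E_0e^{-(g-3\lambda^2)\tau_1/N}\big).$$
This is at most $1$ for large $N$ if $(g-3\lambda^2)^\alpha>2b$, and then $F_N=0$. Thus $g_N$ is locally bounded and $g_\Lambda$ is finite.

The set $\{g\ge g_0(\lambda),\ F_\Lambda=0\}$ is convex. Hence $g_\Lambda$ is a finite convex function on $\mathbb R^2$, and so it is continuous.

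Convergence of $F_N$ and (2.7) give $\liminf g_N\ge g_\Lambda$. For the converse, note that $F_N(\lambda,g_\Lambda(\lambda,b+\varepsilon),b+\varepsilon)\to0$. Theorem B then gives, for large $N$,
$$g_N(\lambda,b)\le g_\Lambda(\lambda,b+\varepsilon)+\varepsilon .$$
Letting $\varepsilon\to0$ proves pointwise convergence. It is locally uniform because the $g_N$ are convex.

Finally, if $b>b_\Lambda$, then $F_N(0,0,b)>0$ for large $N$. If $b<b_\Lambda$, Theorem B gives $F_N(0,0,b-\varepsilon)=0$ for large $N$. Hence $b_N\to b_\Lambda$. ∎

## 5. Proof of Theorem D

In Sections 5.1 and 5.2, all partition functions are taken at $p=0$.

### 5.1 Parts 1 and 2

Let $\phi$ be bounded and supported in $[0,T]^2$. Expanding the product of the $\xi_n$ gives
$$\Lambda_N(\phi)-\mathbb E\Lambda_N(\phi)=\sum_{k\ge1}\ \sum_{0<n_1<\dots<n_k\le TN}G(n_1,n_k)\prod_{j=2}^ku(n_j-n_{j-1})\prod_{j=1}^k(\xi_{n_j}-1),\tag{5.1}$$
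where
$$G(n,n')=K(N)\sum_{0<s\le n,\ t\ge n'}\phi(s/N,t/N)\,u(n-s)u(t-n'),\qquad|G|\le Cu(N).$$
Therefore, whenever the denominator is positive,
$$\operatorname{Var}\Lambda_N(\phi)\le\frac{CNu(N)^2}{\sigma^{-2}-R_{TN}}.$$

For $\alpha<1/2$, this tends to $0$ under the hypothesis of part 1. For $\alpha\ge1/2$ and $N/M\to0$, fix any $T'>T$. The denominator eventually exceeds
$$R_{T'N}-R_{TN}\sim Nu(N)^2\int_T^{T'}x^{2\alpha-2}dx.$$
The integral diverges as $T'\to\infty$. This proves part 1.

For part 2 with $\alpha>1/2$, we use the convergence theorem for polynomial chaos in [CSZ1, §2]. Consider a multilinear polynomial in independent standardized variables with uniformly integrable squares. The theorem says that it converges in law to the corresponding Wiener chaos if its rescaled kernels converge in $L^2$ and its high-degree terms are uniformly small in $L^2$.

We check these conditions. The variables $(\xi_n-1)/\sigma$ are bounded in $L^4$, and $\sigma^2Nu(N)^2\to\hat\sigma^2:=(2\alpha-1)r^{2\alpha-1}$. For continuous $\phi$, or for $\phi=1_{[0,1]^2}$, the rescaled kernel of degree $k$ in (5.1) converges to
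$$c_\alpha\hat\sigma^k\prod_{j=2}^k(x_j-x_{j-1})^{\alpha-1}\iint_{0<x<x_1,\ y>x_k}\phi(x,y)(x_1-x)^{\alpha-1}(y-x_k)^{\alpha-1}dx\,dy .$$
The convergence holds in $L^2$ by (2.1), Doney's theorem and dominated convergence, since $2\alpha-2>-1$. For large $z$, we have $\sigma^2\sum_{1\le n\le TN}u(n)^2e^{-zn/N}\le1/2$ for large $N$. Hence the term of degree $k$ has variance at most $Ce^{zT}2^{-k}$.

Thus $\Lambda_N(\phi)$ converges in law, together with its second moment. In particular, $\Lambda_N$ converges in law.

For the walks in part 2, [WY, Theorem 1.1] states that $\sqrt N\,Z^0_{\lfloor Nx\rfloor,\lfloor Ny\rfloor}\,dx\,dy$ converges in law when $\sigma^2R_N=1+(\vartheta+o(1))/\log N$. Since $u(n)^2\sim1/(2\pi n)$, this condition holds with $\vartheta=\log r$. As $N^{3/2}K(N)$ converges, so does $\Lambda_N$.

### 5.2 Part 3

**Lemma 4.** Fix $r\ge2$ and let $m=\lfloor rM\rfloor$. As $\gamma\to0$, the variables $W_m^2$ are uniformly integrable. Moreover, $\liminf_{\gamma\to0}\operatorname{Var}W_m\to\infty$ as $r\to\infty$.

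*Proof.* Use (5.1) with $N=m$ and $\phi=1_{[0,1]^2}$. Restricting to $n_1\in[m/8,m/4]$ and $n_k-n_1\le m/2$ gives
$$\operatorname{Var}W_m\ge c\,mu(m)^2\sigma^2\sum_{k\ge0}\sigma^{2k}\sum_{d_1+\dots+d_k\le m/2}\ \prod_ju(d_j)^2.\tag{5.2}$$
If $\alpha>1/2$, the term $k=0$ is at least $cr^{2\alpha-1}$. Uniform integrability follows from the convergence in law and of second moments in Section 5.1.

Now let $K(n)\sim cn^{-3/2}$, so that $u(n)\asymp n^{-1/2}$. The probability law $u(d)^2/R_M$ on $\{1,\dots,M\}$ has mean at most $CM\sigma^2$, and $\sigma^2R_M\ge1$. By Markov's inequality, each term of the sum over $k$ in (5.2) with $k\le cr/\sigma^2$ is at least $1/2$. Thus $\operatorname{Var}W_m\ge cr$.

For uniform integrability we bound the third moment, using a decomposition like that of [CSZ2]. Multiply three copies of (5.1) and take expectations. Each time that occurs must be used by two or three copies. Label it by the set of copies that use it.

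Divide the ordered times into *runs*. A run is either a maximal sequence of successive times with the same pair label, or a single time with the triple label. Suppose there are $k$ runs, with gaps $d_1,\dots,d_{k-1}$ between them.

Weight each run by $e^{-z(\text{its length})/m}$, at a total cost of $e^z$. The total internal weight of a pair run is then at most
$$\Big(\sigma^{-2}-\sum_{1\le n\le m}u(n)^2e^{-zn/m}\Big)^{-1}.$$
Since $\sigma^{-2}>R_{M-1}$, the lower limit of the quantity in parentheses is at least
$$c\Big(\int_0^{1/r}(1-e^{-zx})\frac{dx}x-\log r\Big),$$
which tends to infinity with $z$. A triple run has weight $\mathbb E(\xi_1-1)^3\to0$. So, for any $\rho>0$, all internal weights are at most $\rho$ in absolute value once $z$ is large and $\gamma$ is small.

Now consider the factors between runs. The number of factors $u(d_j)$ across gap $j$ is one, plus one for each adjacent triple run. Keep one factor for every gap. Each interior run $j$ then supplies a further factor of at most $C(d_{j-1}+d_j)^{-1/2}$:

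- For a pair run, the missing copy belongs to both neighbouring runs, so it jumps over both gaps.
- For a triple run, use its two spare factors $u(d_{j-1})u(d_j)$.

The three factors $G$ contribute at most $Cm^{-3/2}$, and the first time has at most $m$ positions. Hence
$$|\mathbb E(W_m-\mathbb EW_m)^3|\le Ce^zm^{-1/2}\sum_{k\ge1}(C\rho)^k\sum_{d_1,\dots,d_{k-1}\le m}\ \prod_{j=1}^{k-1}d_j^{-1/2}\prod_{j=2}^{k-1}(d_{j-1}+d_j)^{-1/2}.$$
Insert the factor $(m/d_{k-1})^{1/4}\ge1$ and repeatedly use
$$\sum_{d\ge1}d^{-3/4}(d+d')^{-1/2}\le Cd'^{-1/4}.$$
This bounds the inner sum by $C^km^{1/2}$. For small $\rho$, the centered third moment is therefore bounded. Since $W_m\ge0$ and its mean is bounded, $\mathbb EW_m^3$ is bounded too. ∎

We now prove part 3 by size-biasing, in the spirit of [BL, BCT]. It suffices to show that $W_N\to0$ in probability, because the same argument applies with $TN$ in place of $N$.

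Fix $\varepsilon\in(0,1)$. By Lemma 4, we can fix $r$ and $B$ such that $\varsigma^2=\operatorname{Var}(W_m\wedge B)$ is eventually as large as we wish. The constants below do not depend on $r$, $B$ or $\varepsilon$.

Cover $(0,N]$ by $n=\lceil N/m\rceil\to\infty$ blocks of length $m$. Put
$$O_i=W^{(i)}\wedge B-\mathbb E(W_m\wedge B),\qquad\mathcal G=\Big\{\sum_{i\le n}O_i>\varsigma\sqrt n/\varepsilon\Big\}.$$
For a finite set $I$, let $d\mathbb P^I=\prod_{j\in I}\xi_j\,d\mathbb P$. This is a product measure, and it increases stochastically with $I$. Take $\mu$ from Section 4.1 with $T=1$, and let $I$ be the renewal set of the path. Since $\mathbb P(\mathcal G)\le\varepsilon^2$,
$$\mathbb E[W_N\wedge1]\le\varepsilon^2+\int\mathbb P^I(\mathcal G^c)\,d\mu.\tag{5.3}$$
For a subset $I'$ of block $i$, put $\psi(I')=\mathbb E^{I'}O_i$. Since $O_i$ is increasing in $\xi$, we have $0\le\psi\le B$.

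Call an excursion *marked* if its length lies in $(m,2m]$. Let $\psi_j$ be the value of $\psi$ on the renewal points in the block where the $j$-th marked excursion ends. These blocks are distinct, and $\psi_j$ is determined by the path before the next marked excursion.

Condition on the path before the $j$-th marked excursion. That excursion ends at each position modulo $m$ with probability at least $c/m$. From any point of the block, the next excursion leaves the block with probability at least $P_0(\tau_1>m)\ge cmK(m)$. So the conditional mean of $\psi_j$ is at least
$$cK(m)\sum_{0<s\le t\le m}E_s[\psi(\tau\cap[s,t]);t\in\tau]=c\operatorname{Cov}(W_m,W_m\wedge B)\ge c\varsigma^2.\tag{5.4}$$

An excursion is marked with probability at least $c\kappa_m\ge c'\kappa_N\sqrt n$. Put $j_0=\lfloor c_1\varepsilon\sqrt n\rfloor$. Call a path *good* if it has more than $j_0$ marked excursions and
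$$\sum_{j\le j_0}\psi_j\ge c_2\varepsilon\varsigma^2\sqrt n.$$
Take $c_1$ and $c_2$ small. Apply Chebyshev's inequality to the number of marked excursions and to the martingale with bounded increments arising from (5.4). It shows that a path of $k\ge\varepsilon/\kappa_N$ excursions is good with probability $1-o(1)$, uniformly in $k$ and in the starting point. By (2.2) and Cauchy–Schwarz,
$$\mu(\text{not good})\le C\varepsilon+o(1).$$

Choose $\varsigma\ge2/(c_2\varepsilon^2)$. For a good path, remove the size bias outside the $j_0$ selected blocks. This can only increase the probability of $\mathcal G^c$. The sum $\sum O_i$ then has mean at least $2\varsigma\sqrt n/\varepsilon$, and variance at most $n\varsigma^2+j_0B^2\le2n\varsigma^2$. Hence $\mathbb P^I(\mathcal G^c)\le2\varepsilon^2$.

By (5.3), $\limsup\mathbb E[W_N\wedge1]\le C\varepsilon$. Thus $\Lambda_N\Rightarrow0$. For $\Lambda=0$, (4.3) gives $F_\Lambda=0$, so $g_\Lambda=g_0$ and $b_\Lambda=\infty$. This proves part 3.

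### 5.3 Part 4

For $\xi\equiv1$ and $b>0$, the free energy $F=F_N(0,0,b)$ solves $E_0e^{-F\tau_1/N}=e^{-b\kappa}$; see [G]. Hence $F_{\Lambda_0}(0,0,b)=b^{1/\alpha}$ and $b_{\Lambda_0}=0$.

By Theorem C and parts 1 and 3,
$$b_c/\kappa_N\to0\ \text{ whenever }N/M\to0,\qquad b_c/\kappa_N\to\infty\ \text{ whenever }N/M\to\infty.$$
If $b_c/\kappa_M$ tended to $\infty$ along a subsequence, letting $N/M\to0$ slowly enough would contradict the first statement. If it tended to $0$, letting $N/M\to\infty$ slowly enough would contradict the second. So $b_c\asymp\kappa_M$. For the renewals in part 2, taking $N=M$ in Theorem C gives convergence of the ratio.

If $N/M\to0$, then $F_N\to F_{\Lambda_0}$ by part 1. Otherwise, pass to a subsequence on which $N\ge cM$ and $\Lambda_N\Rightarrow\Lambda$. Then $b_\Lambda>0$, so $F_\Lambda(0,0,b)=0<F_{\Lambda_0}(0,0,b)$ for some $b>0$. By continuity,
$$F_\Lambda(\lambda,0,b)<F_{\Lambda_0}(\lambda,0,b)\quad\text{for small }\lambda>0.\tag{5.5}$$
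This completes the proof. ∎

## 6. Proof of Theorem A

### 6.1 The case $J=0$

Group the steps in pairs. Let $K(n)$ be the probability of a first return at time $2n$, and put
$$N=\lfloor1/(2a^2)\rfloor,\qquad\omega_n=(w_{2n-1}+w_{2n})/\sqrt2,\qquad\xi_n=e^{V_{2n}(0)-v_0}.$$
Then $\alpha=1/2$ and $\kappa_N\sim N^{-1/2}$. Also $R_n=\pi^{-1}\log n+O(1)$, so $M\asymp e^{\pi/\sigma^2}$.

Fixing the endpoint does not change the free energy [G]. Hence
$$2N\,\Psi(a\lambda,ah,V)=F_N(p_N),\qquad p_N\to(\lambda,2\lambda h,\beta/\sqrt2).$$
Comparing Theorem C with Pétrélis's theorem for deterministic $V$ identifies the limits:
$$F_{\Lambda_0}(\lambda,2\lambda h,\beta/\sqrt2)=\tilde\Psi(\beta,\lambda,h),\qquad g_{\Lambda_0}(1,\beta/\sqrt2)=2K_c^\beta.$$
We have $N/M\asymp(ae^{\pi/(2\sigma^2)})^{-2}$ and $g_0(1)/2=2/3$. Theorems C and D and (5.5) now give part 2, and part 1 for $J=0$.

For part 3, (2.3) and (2.6) show that $F_N(1,g_0(1),b)\to0$ as $b\to-\infty$, uniformly in large $N$. Theorem B then gives $K_c^\beta\to2/3$. It is proved in [BdHO] that $K_c^0>2/3$. By convexity, for $\beta<0$ and small $t>0$,
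$$K_c^\beta\le(1-t)K_c^0+tK_c^{\beta/t}<K_c^0.$$

### 6.2 General $J$: upper bounds

Let $n_x$ denote the number of visits to $x$. During one excursion of simple random walk from a given level, each other level is visited once on average. The number $\mathcal N$ of visits to $[-J,J]$ during the excursion has an exponential tail.

By Jensen's inequality, replacing $V_i(x)$ by $v_x$ can only increase $\Psi$. Fix $\varepsilon>0$ and $\rho\in(0,1)$, and put
$$H_2=\rho^{-1}\Big(\sum_xv_xn_x-a(\beta+\varepsilon)n_0\Big).$$
Over one excursion from $0$, the mean of $e^{H_2}$ is $1-a\varepsilon/\rho+o(a)$, which is less than $1$ for small $a$. The final incomplete excursion contributes at most $Ee^{Ca\mathcal N}$. Summing over the number of complete excursions shows that $Ee^{H_2}$ is bounded in the length of the walk.

Put $a'=a/(1-\rho)$. For small $a$, Hölder's inequality gives, for all $\lambda$ and $h$,
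$$\Psi(a\lambda,ah,V)\le(1-\rho)\,\Psi\big(a'\lambda,\ ah,\ a'(\beta+\varepsilon)1_{\{0\}}\big).$$
Apply the case $J=0$ and let $\varepsilon,\rho\to0$. This proves the upper bounds in both limits of (1.1).

### 6.3 General $J$: lower bounds

Define $W^V_\ell$ like $W_\ell$, using walks from level $J$ at time $2s$ to level $J$ at time $2t$. Give these walks their full weights, including the potential at both endpoints.

Excursions above $J$ carry no disorder in their interior, and the walk can reach $J$ in $J$ steps. The proof of Lemma 1(b) therefore applies, and gives
$$2NT\,\Psi(a\lambda,ah,V)\ge\mathbb E\log(1+W^V_{TN})-C,\tag{6.1}$$
with $C$ independent of $T$.

Extend $\mu$ to full walk paths. Write $W^V_{TN}=\int e^{H'}\Xi\,d\mu$, where $\Xi=\prod_ie^{V_i(S_i)-v_{S_i}}$ and $H'$ is the Hamiltonian with the deterministic potential $v$. Let $H$ be the Hamiltonian of the renewal model for $S-J$, with $b\kappa=\sum_xv_x$. Then
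$$H'-H=\sum_xv_x(n_x-n_J)+2a\lambda\sum_{i\in\mathcal I}(w_i+ah),$$
where $\mathcal I$ is the set of bonds between levels $0$ and $J$.

Over $k$ excursions and for $x\ne J$, the quantity $n_x-n_J+1$ is a sum of $k$ centered i.i.d. variables. Also $|\mathcal I|$ is at most a sum of $k$ copies of $\mathcal N$. Since $\kappa\asymp a$, the second moment of $H'-H$ is at most
$$Ca^2(1+k)+Ca^4k^2\le Ca(1+k\kappa)^2.$$
Furthermore, $E[e^{-z\tau_1/N+Ca\mathcal N}]\le1-\kappa(z^\alpha-C'+o(1))$. So (4.1) holds with $\varepsilon^2=Ca$. By (4.2), we may replace $H'$ by $H$ with an error tending to $0$ in $L^1$.

It remains to remove $\Xi$. Replacing $e^H$ by $e^H\wedge B$ costs at most $C/B$ in $L^1$, by (4.1). The weights $\Xi$ of any two paths have nonnegative covariance. Hence
$$\mathbb E\Big(\int(e^H\wedge B)(\Xi-1)\,d\mu\Big)^2\le B^2\operatorname{Var}\int\Xi\,d\mu.$$

We have $P(S_i=x)\le\sqrt{2/(\pi i)}$, and only one parity of $i$ contributes for each $x$. Therefore
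$$\sup_x\sum_{1\le i\le2TN}P(S_i=x)^2\le\pi^{-1}\log N+C.$$
Expand $\Xi$ as in (5.1), now summing over levels as well as times. The two end factors and $K(TN)$ together contribute at most $CN^{-1/2}$ to each coefficient. This gives
$$\operatorname{Var}\int\Xi\,d\mu\le C\sigma^2\sum_{k\ge0}\big(\sigma^2(\pi^{-1}\log N+C)\big)^k=\frac C{\sigma^{-2}-\pi^{-1}\log N-C},$$
which tends to $0$ by (1.2).

Thus $W^V_{TN}-\int e^Hd\mu\to0$ in $L^1$. The second term is $W_{TN}$ for $\xi\equiv1$. By (6.1) and (2.6), letting $T\to\infty$,
$$\liminf_{a\to0}a^{-2}\Psi(a\lambda,ah,V)\ge\tilde\Psi(\beta,\lambda,h).$$
For $\lambda=1$ and $h<K_c^\beta$, the right side is positive. Hence $\liminf h_c(a,V)/a\ge K_c^\beta$. ∎
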